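\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\haf}{haf}

\begin{document}
\title{A sharp entropy bound on the number of perfect matchings in general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schrijver's inequality bounds from below the entropy of perfect matchings with
prescribed edge probabilities in a bipartite graph. An analogue for all graphs was
obtained in 2026, but its optimal coefficient was not determined. We determine it for
every number of vertices, and show that Klee-graphs give the only nontrivial
cases of equality. We also prove that 3-edge-connected cubic graphs have
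exponentially many perfect matchings avoiding any edge that lies in no cyclic
3-edge-cut, as conjectured by Esperet, Kardo\v{s} and Kr\'al'.
\end{abstract}

\section{Introduction}

Our graphs have no loops but may have parallel edges. Lov\'asz and
Plummer~\cite{LP} asked how fast the number of perfect matchings of a regular
graph must grow with its order $n$. For cubic bridgeless graphs, exponential
growth was proved in the bipartite case by Voorhoeve~\cite{Voo} and in the planar
case by Chudnovsky and Seymour~\cite{CS}. Esperet, Kardo\v{s} and
Kr\'al'~\cite{EKK} gave a superlinear bound in general, and Esperet, Kardo\v{s},
King, Kr\'al' and Norine~\cite{EKKKN} then proved the bound $2^{n/3656}$. In higher
degree the natural class is that of \emph{$r$-graphs}, the $r$-regular graphs in
which at least $r$ edges leave every odd set of vertices. Exponential bounds for
them were given by Abdi, Cornu\'ejols, Dadush and Dalirrooyfard~\cite{ACDD}.

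Bounds whose base grows with $r$ come from an inequality for weighted graphs. Let
$P(G)$ be the convex hull of the incidence vectors of the perfect matchings of $G$.
For $x\in P(G)$, let $H(x)$ be the largest entropy of a random perfect matching
that contains each edge $e$ with probability $x_e$. Thus $G$ has at least
$\exp H(x)$ perfect matchings. Put
$$F(x)=-\sum_e x_e\ln x_e,\qquad B(x)=-\sum_e(1-x_e)\ln(1-x_e).$$
Schrijver's inequality~\cite{Sch}, in the form given by Gurvits~\cite{Gur}, says
that $H\ge F-B$ for bipartite graphs. This yields the optimal growth rate for
regular bipartite graphs of every degree.

For general graphs, analogues were asked for by Friedland~\cite{Fri} and
conjectured by Anari, Oveis Gharan and Vinzant~\cite{AOV}. A recent preprint of
OpenAI~\cite{OAI} proves that $H\ge F-2(1-\frac2n)B$. It shows with Klee-graphs
that the bipartite inequality fails in general, but does not determine the best
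coefficient. Our main result is the sharp inequality. Throughout the paper,
$$c=\frac{\ln 3}{\ln(9/4)}=1.35475\ldots$$
A \emph{Klee vector} has value $1/3$ on the edges of a spanning subgraph that is a
Klee-graph (see Section~\ref{sec:not}), and value $0$ elsewhere.

\begin{theorem}\label{th:main}
If $G$ is an $n$-vertex graph and $x\in P(G)$, then
$$H(x)\ \ge\ F(x)-c\left(1-\tfrac2n\right)B(x).$$
For simple $G$, equality holds if and only if $x$ is a Klee vector or the
incidence vector of a perfect matching. In particular, the coefficient is best
possible for every even $n\ge4$.
\end{theorem}

\begin{corollary}\label{cor:r}
Let $r\ge3$ and $\theta_r=r(1-1/r)^{c(r-1)}$. Every $n$-vertex $r$-graph has at
least $r\,\theta_r^{\,n/2-1}$ perfect matchings.
\end{corollary}

We have $\theta_3=1$, $\theta_4>1.24$, $\theta_5>1.49$, $\theta_6>1.74$, and always
$\theta_r>0.258\,r$. The corresponding base in~\cite{OAI} exceeds one only for
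$r\ge7$, and is asymptotic to $r/\mathrm{e}^2\approx0.135\,r$. An example at the end
of the paper shows that $0.258$ cannot be replaced by $0.351$.

Theorem~\ref{th:main} is tight at cubic graphs, so questions about them need other
arguments. Our second result confirms the conjecture with which~\cite{EKK} ends.
The bound proved there is $n/8$.

\begin{theorem}\label{th:avoid}
Let $G$ be a $3$-edge-connected cubic graph with $n$ vertices, and let $e$ be an edge
lying in no cyclic $3$-edge-cut. Then at least $2^{n/10^7}$ perfect matchings of $G$
avoid $e$.
\end{theorem}

\section{Notation}\label{sec:not}

For $S\subseteq V(G)$, the edge-cut $\delta(S)$ consists of the edges with exactly one
end in $S$. It is \emph{cyclic} if each side contains a cycle. In a
3-edge-connected cubic graph, a 3-edge-cut is cyclic unless one side is a single
vertex. The graph $G/S$ arises by identifying the vertices of $S$ and deleting
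loops. For a vector $x$ indexed by edges, we write $x(A)=\sum_{e\in A}x_e$. The
\emph{support} of $x$ is the spanning subgraph formed by the edges with $x_e\ne0$.

The \emph{Klee-graphs} are the cubic graphs that can be built from $K_4$ by
repeatedly replacing a vertex with a triangle. To \emph{glue} two cubic graphs,
delete one vertex from each and join the loose edges in pairs. Klee-graphs are
the duals of stacked triangulations, so gluing two of them gives a Klee-graph.

We write $\eta(t)=-t\ln t$, with $\eta(0)=0$, and $\Ent$ for Shannon entropy. We also put
$$\varphi(t)=\eta(t)-c\,\eta(1-t),\qquad q(t)=-\varphi''(t)=\frac1t-\frac{c}{1-t}.$$
The constant $c$ is chosen so that $\varphi(1/3)=0$. The function $q$ is decreasing,
and vanishes at $t_0=1/(1+c)$.

We will use four known results.

\begin{theorem}[Edmonds~\cite{Edm}]\label{th:edm}
A vector $x\ge0$ lies in $P(G)$ if and only if $x(\delta(v))=1$ for every vertex $v$
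and $x(\delta(S))\ge1$ for every odd set $S$.
\end{theorem}

\begin{theorem}[Tutte, see~\cite{Book}]\label{th:tutte}
Let $d:V(G)\to\mathbb Z_{\ge0}$. There is a real vector $y\ge0$ with
$y(\delta(v))=d(v)$ for all $v$ if and only if $d(A)\le d(N(A))$ for every
independent set $A$.
\end{theorem}

\begin{theorem}[\cite{EKKKN}]\label{th:lp}
An $n$-vertex cubic bridgeless graph has at least $2^{n/3656}$ perfect matchings.
\end{theorem}

The last one collects standard facts on concave functions on
polytopes~\cite[Theorem 10.2]{Roc} and on exponential
families~\cite[Chapter 3]{WJ}; see also~\cite{OAI}.

\begin{lemma}\label{lm:hess}
The function $H$ is continuous on $P(G)$. Let $x\in P(G)$, and let $T$ be the linear
space parallel to the smallest face containing $x$. Let $X$ be the incidence
vector of the random perfect matching attaining $H(x)$, and $\Sigma$ its
covariance matrix. Then $\Sigma$ has range $T$, and $z\mapsto H(x+z)$ is smooth near
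the origin of $T$. Its Hessian at the origin is $-\Sigma^{-1}$, the inverse being
taken on $T$.
\end{lemma}

The proof of Theorem~\ref{th:main} starts from an idea of~\cite{OAI}: at a point where
the inequality fails by the largest amount, average the second-derivative
condition over the random direction $X-x$. We add two ingredients. First, omitting
from $B$ the edges at one vertex makes the inequality exactly additive over the odd
cuts of weight one. We can therefore assume that there is no such cut, and then the
second-derivative condition fails as soon as $n\ge8$. Second, on six vertices we use
other directions, obtained mainly by conditioning on the edge at the
distinguished vertex.

The next section proves Theorem~\ref{th:avoid}, and is independent of the rest.

\section{$3$-edge-connected graphs}

A \emph{piece} is a 3-edge-connected cubic graph with at least four vertices and no
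cyclic 3-edge-cut. Pieces are simple and 3-connected. An edge $f'$ of a piece $Q$ is a
\emph{partner} of an edge $f$ if $Q-\{f,f'\}$ is bipartite, with the ends of $f$ in one
color class and the ends of $f'$ in the other. The two classes then have equal
size, so each perfect matching of $Q$ contains both $f$ and $f'$ or neither. The
following lemma is close to the flow argument in~\cite[Section 3]{EKK}.

\begin{lemma}\label{lm:piece}
Let $f$ be an edge of a piece $Q$. Let $U$ consist of $f$ and, if $f$ has a partner,
one partner of $f$. There is a random perfect matching $M$ of $Q$, containing each edge
with probability $1/3$, such that $\PP(g\in M,\,f\notin M)\ge1/50$ for all $g\notin U$.
\end{lemma}

\begin{proof}
Put $d(v)=4$ at the ends of the edges of $U$, and $d(v)=3$ elsewhere. We claim that
$Q-U$ satisfies the condition of Theorem~\ref{th:tutte}. Suppose that an independent
set $A$, with neighborhood $N$ in $Q-U$, violates it. If $|U|=2$, we may assume that $A$
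lies in one color class. Let $a\le2$ and $a'$ be the numbers of vertices with $d(v)=4$
in $A$ and in $N$. The violation and a count of edges give
$$3|A|+a>3|N|+a',\qquad 3|A|-a\le3|N|-a'.$$
Hence $a>a'$ and $|A|=|N|$, and exactly $a-a'$ edge-ends of $Q-U$ at $N$ do not lead to
$A$. The pair $(a,a')$ is $(1,0)$, $(2,1)$ or $(2,0)$. In each case $\delta(A\cup N)$ is a
2-edge-cut of $Q$, unless $|U|=1$, $(a,a')=(2,0)$ and $N$ spans an edge. In that
case $A\cup N=V(Q)$, and this edge is a partner of $f$. Both outcomes are impossible.

Take $y$ from Theorem~\ref{th:tutte}. Set $z=-2$ on $U$ and $z=y-1$ elsewhere. Then $z$
sums to zero at each vertex and $|z|\le3$. The vectors $x^\pm=\frac13\pm\frac1{25}z$ have
all entries at least $1/5$. An odd cut that does not isolate a vertex has at least five
edges, so $x^\pm\in P(Q)$. A random perfect matching with mean $x^+$ satisfies
$$\PP(g\in M,\,f\notin M)\ge x^+_g-x^+_f\ge\tfrac1{25}\qquad(g\notin U).$$
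Mix it equally with one of mean $x^-$.
\end{proof}

\begin{lemma}\label{lm:spread}
Let $G$ and $e$ be as in Theorem~\ref{th:avoid}, with $n\ge4$. There is a random perfect
matching of $G-e$ that contains each edge of $G-e$, with at most one exception, with
probability at least $1/100$.
\end{lemma}

\begin{proof}
A \emph{pole} is a set $S$ containing neither end of $e$ with $|\delta(S)|=3$. The edges
of $\delta(S)$ are its \emph{legs}. Every 3-edge-cut either isolates an end of $e$ or is
the set of legs of a pole. The poles form a laminar family. Indeed, if $S$ and $S'$
crossed, submodularity would give $|\delta(S\cap S')|=|\delta(S\setminus S')|=3$, and
the odd set $S$ would be a disjoint union of two odd sets.

Contracting the maximal poles gives a piece $Q_0$. Each pole $S$ with $|S|>1$ also gives a
piece $Q_S$, by contracting its maximal proper subpoles and contracting
$V(G)\setminus S$ to a vertex $o$. The contracted poles are the \emph{children} of the piece.

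We mark edges from the top down. First mark $e$, and one partner of $e$ in $Q_0$ if there is
any. Whenever a pole $S$ with $|S|>1$ has a marked leg $f$, mark one partner of $f$ in $Q_S$
if there is any. Partners are disjoint edges, so each pole has at most one marked leg.
Call a perfect matching of $G$ \emph{spread} if it meets every 3-edge-cut exactly once. A
spread matching induces a perfect matching in each piece, so it contains all the
marked edges or none.

\smallskip\noindent\emph{Unmarked edges.}
In each piece with a marked edge take the distribution of Lemma~\ref{lm:piece}. In each
other piece take any distribution with all edge probabilities $1/3$. Sample a matching
of $Q_0$, and then successively a matching of each $Q_S$ conditioned on the leg of $S$
already chosen. This gives a random spread matching $M$ which has the prescribed
distribution on every piece. We claim that
\begin{equation}\label{eq:unmarked}
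\PP(g\in M,\,e\notin M)\ge\tfrac1{50}\quad\text{for every unmarked edge }g.
\end{equation}
This is clear if $g$ belongs to a piece with a marked edge. Otherwise $g$ lies inside
a pole without a marked leg; let $S$ be a maximal such pole. Its legs
satisfy~\eqref{eq:unmarked}, and so
$$\PP(g\in M,\,e\notin M)=\sum_{h\in\delta(S)}\PP(h\in M,\,e\notin M)\,
\PP(g\in M\mid h\in M)\ge\tfrac{3}{50}\,\PP(g\in M)=\tfrac1{50}.$$

\smallskip\noindent\emph{Marked edges.}
A pole is \emph{active} if it contains both ends of a marked edge. If no pole is active,
then at most two edges are marked, and conditioning on $e\notin M$ finishes the proof.
Otherwise we construct a vector $z$ on $E(G)$ such that
\begin{itemize}
\item[(i)] $|z|\le2$, $z(\delta(v))=0$ for each vertex $v$, and $z(\delta(S))\ge0$ for each pole $S$;
\item[(ii)] $z_e=-1$, and $z=0$ on all but one of the other marked edges.
\end{itemize}
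To \emph{feed} an active pole is to set $z=0$ on its marked leg and $z=1$ on its other two
legs. We go down a chain of pieces, feeding at most one child of each. In each of these
pieces we make $z$ sum to zero at every vertex other than $o$ and the fed child.

In $Q_0$, the edge $e$ has a marked partner with an active end $Y$. Set $z_e=-1$ and feed $Y$.
Now suppose that a pole $S$ with marked leg $f$ has been fed. There are three cases in $Q_S$.
\begin{itemize}
\item[(a)] The edge $f$ has no partner. Then its end other than $o$ is active. Take a perfect
matching of $Q_S$ containing $f$, and set $z=-2$ on its other edges and $z=1$ outside it.
This feeds that end of $f$.
\item[(b)] The marked partner $f'$ of $f$ has an active end $Y$. Feed $Y$.
\item[(c)] The marked partner $f'$ has no active end. Set $z_{f'}=-1$ and end the chain.
\end{itemize}
In $Q_0$ and in cases (b) and (c), the edges still without a value form the graph $Q_0-Y-e$,
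$Q_S-o-Y$ or $Q_S-o-f'$, respectively. This graph is bipartite, and it is connected since
pieces are 3-connected. The values already assigned make at most four contributions $\pm1$ to
its vertices, with equal totals on the two color classes. We cancel them in pairs by
adding alternating values $\pm1$ along at most two paths.

It remains to define $z$ inside each child of the chain that was not fed. Its legs have values
$a_1,a_2,a_3\in[-2,2]$ with sum zero. Let $M_i$ be a spread matching of $G$ containing the
$i$-th leg, and use $\sum_ia_i\mathbf 1_{M_i}$ inside the child. This vector has entries in
$[-2,2]$, and it sums to zero on the legs of each subpole. If the child is active, then its
marked leg has value zero, and hence so do all the marked edges inside it. This proves (i) and (ii).

By (i), the vector $x=\frac13+\frac1{15}z$ has entries at least $1/5$ and weight at least one on
each 3-edge-cut, so $x\in P(G)$. By (ii), a random perfect matching with mean $x$ satisfies
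$\PP(g\in M,\,e\notin M)\ge x_g-x_e=1/15$ for all but one of the marked edges $g\ne e$. Mix it
equally with the matching in~\eqref{eq:unmarked}, and condition on $e\notin M$.
\end{proof}

The final step uses the union of three random matchings, an idea of Seymour recorded in~\cite{EKKKN}.

\begin{proof}[Proof of Theorem~\ref{th:avoid}]
At least two perfect matchings avoid $e$, so we may assume that $n>10^7$. Draw three
independent matchings from Lemma~\ref{lm:spread}. At all but at most four vertices, they use
three different edges with probability at least $6\cdot0.01^2\cdot0.98>1/2000$. Hence some
perfect matchings $M_1,M_2,M_3$ of $G-e$ have a union with at least $(n-4)/2000$ vertices of
degree three.

Follow an edge of $M_i$ from such a vertex through vertices of degree two. The edges met lie
alternately in $M_i$ alone and in both other matchings. So we reach another vertex of degree
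three after an odd number of steps, along an edge of $M_i$. Replacing these paths by edges gives a
3-edge-colorable, and thus bridgeless, cubic graph on at least $(n-4)/2000$ vertices. Its
perfect matchings extend to distinct perfect matchings of $G-e$, using $M_1$ on the components
without vertices of degree three. Theorem~\ref{th:lp} now gives the bound.
\end{proof}

\section{Structure of the proof of Theorem~\ref{th:main}}

Fix a vertex $\rho$, called the \emph{root}. The edges not incident with it are \emph{inner}.
For $x\in P(G)$, put
$$\Delta(x)=F(x)-H(x)-c\sum_{e\text{ inner}}\eta(1-x_e)
=\sum_{e\in\delta(\rho)}\eta(x_e)+\sum_{e\text{ inner}}\varphi(x_e)-H(x).$$
We will show that $\Delta(x)\le0$ for every choice of the root. Note that $\Delta=0$ at incidence
vectors of perfect matchings.

An odd set $S\not\ni\rho$ is \emph{$x$-tight} if $3\le|S|\le n-3$ and $x(\delta(S))=1$. For $n\ge6$, a
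vector $x\in P(K_n)$ is \emph{loose} if no set is $x$-tight. The support of a loose vector has minimum
degree at least three, since a 3-set containing a vertex and all its neighbors has a cut of weight
one. In particular, all its entries are less than one. For a probability vector $p=(p_1,p_2,p_3)$, put
$$\sigma(p)=-\varphi(p_1)-\varphi(p_2)-\varphi(p_3).$$
The proof consists of the following five lemmas.

\begin{mainlemma}\label{lm:A}
{\rm(i)} Merging two parallel edges and adding their weights does not decrease $\Delta$. It increases
$\Delta$ if they are inner and have positive weights.

{\rm(ii)} Let $S$ be $x$-tight. Let $x'$ and $x''$ be the restrictions of $x$ to $G'=G/S$, rooted at
$\rho$, and to $G''=G/(V(G)\setminus S)$, rooted at the new vertex. Then $x'\in P(G')$,
$x''\in P(G'')$ and $\Delta(x)=\Delta(x')+\Delta(x'')$.
\end{mainlemma}

\begin{mainlemma}\label{lm:B}
We have $\sigma(p)\ge0$, with equality only if $p$ is a unit vector or
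$(\frac13,\frac13,\frac13)$. If $G$ has four vertices and $p$ lists the total weights joining
the root to the other three, then $\Delta(x)\le-\sigma(p)$.
\end{mainlemma}

\begin{mainlemma}\label{lm:C}
If $n\ge8$, then no loose vector maximizes $\Delta$ on $P(K_n)$.
\end{mainlemma}

\begin{mainlemma}\label{lm:D}
If $x\in P(K_6)$ is loose and the root has degree three in its support, then $\Delta(x)<0$.
\end{mainlemma}

\begin{mainlemma}\label{lm:E}
If $x\in P(K_6)$ is loose and the root has degree at least four in its support, then $x$ does not
maximize $\Delta$ on $P(K_6)$.
\end{mainlemma}

They are proved in Sections~\ref{sec:A}--\ref{sec:E}. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We prove $\Delta\le0$ by induction on $n$. For $n=2$ we have $\Delta=0$, and the case $n=4$ is
Lemma~\ref{lm:B}. Let $n\ge6$. By Lemma~\ref{lm:A}(i) we may assume that $G=K_n$. By
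Lemmas~\ref{lm:C}, \ref{lm:D} and~\ref{lm:E}, a maximizer of $\Delta$ is not loose. So
Lemma~\ref{lm:A}(ii) and the induction show that the maximum is zero. Each edge is inner for $n-2$
choices of the root, and averaging over all roots gives the inequality of the theorem.

Let $x$ be a Klee vector. A random perfect matching with mean $x$ meets each 3-edge-cut of the
Klee-graph exactly once. There are three such matchings in $K_4$, and replacing a vertex with a triangle
does not increase their number. Hence $H(x)=\ln3$. As $F(x)=\frac n2\ln3$ and $B(x)=\frac n2\ln\frac94$,
equality holds. It also holds at incidence vectors.

Conversely, let $G$ be simple and let equality hold, so that $\Delta(x)=0$ for every root. If some edge
has weight one, then rooting at one of its ends gives $F(x)-H(x)=cB(x)$. Thus $B(x)=0$ and $x$ is
integral. It remains to prove the following by induction on $n\ge4$: \emph{if $G$ is simple,
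$\Delta(x)=0$ and no inner edge has weight one, then $x$ is a Klee vector.}

For $n=4$ this follows from Lemma~\ref{lm:B}. For $n\ge6$, the vector $x$ is a maximizer, so there is an
$x$-tight set $S$, and $\Delta(x')=\Delta(x'')=0$. Delete the edges of weight zero. By
Lemma~\ref{lm:A}(i), neither $G'$ nor $G''$ has parallel inner edges. By induction, both $x'$ and $x''$
become Klee vectors after merging parallel edges at their roots. So on each side of $\delta(S)$, exactly
three vertices meet the cut, each with weight $1/3$. At least two of the three outside $S$ differ from
$\rho$, and each of these meets a single edge of the cut. The remaining edges of the cut join the remaining
pair of vertices, and there is only one such edge since $G$ is simple. Hence all weights equal $1/3$, and
the support is obtained by gluing two Klee-graphs.
\end{proof}

\section{Proof of Lemma~\ref{lm:A}}\label{sec:A}

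\begin{proof}
Merging parallel edges of weights $s,t>0$ lowers $F$ by $\eta(s)+\eta(t)-\eta(s+t)$. It lowers $H$ by the same
amount, since entropy is largest when the choice between the two edges is independent of the rest of the
matching. The function $t\mapsto\eta(1-t)$ is strictly concave and vanishes at zero, so
$\eta(1-s-t)<\eta(1-s)+\eta(1-t)$. This proves (i).

For (ii), a random perfect matching $M$ with mean $x$ contains exactly one edge $\mathbf e$ of $\delta(S)$. It
therefore corresponds to a pair of perfect matchings $M'$ of $G'$ and $M''$ of $G''$ that share $\mathbf e$ and
have means $x'$ and $x''$. We have
$$\Ent(M)\le\Ent(M')+\Ent(M'')-\Ent(\mathbf e),$$
with equality if $M'$ and $M''$ are independent given $\mathbf e$. Any two distributions with means $x'$ and
$x''$ can be coupled in this way. Hence $H(x)=H(x')+H(x'')-\Ent(\mathbf e)$. Also
$F(x)=F(x')+F(x'')-\Ent(\mathbf e)$. Finally, each inner edge of $G$ is inner in exactly one of $G'$ and $G''$.
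\end{proof}

\section{Proof of Lemma~\ref{lm:B}}\label{sec:B}

\begin{proof}
By Lemma~\ref{lm:A}(i), the second assertion reduces to $G=K_4$. The three perfect matchings of $K_4$ then have
probabilities $p_1,p_2,p_3$. These are also the weights of the three inner edges, so $\Delta(x)=-\sigma(p)$.

Put $h(t)=\eta(t)+\eta(1-t)$. On the boundary of the simplex,
\begin{equation}\label{eq:bd}
\sigma(t,1-t,0)=(c-1)\,h(t),
\end{equation}
which is positive except at the unit vectors. So it is enough to show that a minimizer $p$ of $\sigma$ in the
interior must be $(\frac13,\frac13,\frac13)$, where $\sigma=0$. At such a point the values $\varphi'(p_i)$ are equal,
and $q(p_i)+q(p_j)\ge0$ for $i\ne j$. Thus two coordinates are at most $t_0$. They coincide, because $\varphi'$ is
strictly decreasing on $(0,t_0]$.

Let $s(t)=\sigma(t,t,1-2t)$. Then $s(0)=s(\frac13)=s'(\frac13)=0$ and
$$s''(t)=2q(t)+4q(1-2t)=\frac{2\big((2c-1)t-(c-1)\big)}{t(1-t)(1-2t)}.$$
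So $s$ is concave up to $(c-1)/(2c-1)<\frac13$, and strictly convex afterwards. It follows that $s(t)>0$ for all
$t\in(0,\frac12)$ other than $\frac13$.
\end{proof}

\section{Proof of Lemma~\ref{lm:C}}\label{sec:C}

Let $x$ be loose, let $E$ be the edge set of its support, and let $I$ be the set of inner edges in $E$. We use the
notation of Lemma~\ref{lm:hess}. By Theorem~\ref{th:edm}, the space $T$ consists of all $z\in\mathbb R^E$ that sum to
zero at each vertex. Hence $\dim T\ge|E|-n$. The second derivative of $\Delta$ at $x$ in a direction $z\in T$ is
\begin{equation}\label{eq:second}
\Delta''(z)=\langle z,\Sigma^{-1}z\rangle-\sum_{e\in E\setminus I}\frac{z_e^2}{x_e}-\sum_{e\in I}q(x_e)z_e^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lm:C}]
Take $z=X-x$. Then $\EE\langle z,\Sigma^{-1}z\rangle=\dim T$ and $\EE z_e^2=x_e(1-x_e)$. Since $x(E)=n/2$ and
$x(I)=n/2-1$, we obtain
\begin{equation}\label{eq:trace}
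\EE\,\Delta''(X-x)=\dim T-\sum_{e\in E}(1-x_e)+c\,x(I)\ \ge\ c\left(\tfrac n2-1\right)-\tfrac n2 .
\end{equation}
As $c>4/3$, this is positive for $n\ge8$. So $x$ is not a local maximum.
\end{proof}

\section{Proof of Lemma~\ref{lm:D}}\label{sec:D}

For $n=6$, the right-hand side of~\eqref{eq:trace} is $2c-3<0$. When the root has degree three, we make up the
difference by adding a multiple of $\sigma$ to $\Delta$. This requires one more property of $\sigma$.

\begin{lemma}\label{lm:sigma}
If $p$ and $p''$ are probability vectors with $p''_1\ge p_1$ and $p''_2\ge p_2$, then
$$\tfrac12\,\sigma(p)\le\sigma(p_1+p_2,p_3,0)+\sigma(p'').$$
\end{lemma}

\begin{proof}
Write $\sigma(p)=(c-1)\Ent(p)-c\,\tau(p)$, where $\tau(p)=\sum_i\big(\eta(p_i)-\eta(1-p_i)\big)$. The $i$-th
partial derivative of $\tau$ is $-2-\ln\big(p_i(1-p_i)\big)$, which is largest for the smallest coordinate. So moving
mass from the smallest coordinate to the other two does not increase $\tau$. Since $\tau$ vanishes on the boundary,
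this also shows that $\tau\ge0$.

Suppose first that $p_3\le\min\{p_1,p_2\}$. Then $\tau(p'')\le\tau(p)$. With $\hat p=(p_1,p_2,0)/(1-p_3)$,
concavity of entropy gives
$$\Ent(p)=h(p_3)+(1-p_3)\Ent(\hat p)\le h(p_3)+\Ent(p'').$$
Hence $\sigma(p)\le(c-1)h(p_3)+\sigma(p'')$. Otherwise, by symmetry $p_1<p_3\le1-p_1$. Then
$\Ent(p)\le h(p_1)+h(p_3)\le2h(p_3)$, and so $\sigma(p)\le2(c-1)h(p_3)$. In both cases the lemma follows
from~\eqref{eq:bd} and $\sigma\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:D}]
Let $v_1,v_2,v_3$ be the neighbors of the root in the support. Let $G$ be $K_6$ without the other two edges at the
root. For $y\in P(G)$, let $p_i=y_{\rho v_i}$, and put
$$\Delta^+(y)=\Delta(y)+\tfrac12\,\sigma(p).$$
At a loose vector $y$, the new term adds $\frac12\sum_iq(p_i)p_i(1-p_i)=1-\frac c2$ to the expectation
in~\eqref{eq:trace}. The total is at least $\frac32c-2>0$. So no loose vector maximizes $\Delta^+$ on $P(G)$.

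If $y$ is not loose, then there is a $y$-tight set $S$ of size three. By Lemmas~\ref{lm:A} and~\ref{lm:B},
$$\Delta(y)\le-\sigma(p')-\sigma(p''),$$
where $p'$ lists the weights joining $\rho$ to the other vertices of $G/S$, and $p''$ lists the weights of
$\delta(S)$ at the three vertices of $S$. The set $S$ contains at least one of $v_1,v_2,v_3$. If it contains exactly
one, then $p'=p$ up to order. If it contains all three, then $p''=p$. If it contains exactly two, say $v_1$ and $v_2$,
then $p'=(p_1+p_2,p_3,0)$, $p''_1\ge p_1$ and $p''_2\ge p_2$, so Lemma~\ref{lm:sigma} applies. In every case
$\Delta^+(y)\le0$.

The maximum of $\Delta^+$ is therefore at most zero, and is not attained at $x$. Thus $\Delta(x)\le\Delta^+(x)<0$.
\end{proof}

\section{Proof of Lemma~\ref{lm:E}}\label{sec:E}

We start with an inequality in one variable.

\begin{lemma}\label{lm:calc}
For $0<t\le3/4$,
$$\Gamma(t):=t\max_{0<s\le1}\Big\{q(t)(1-s)+\tfrac52\ln s\Big\}+5\varphi(t)+3.2\,t-1.14<0 .$$
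\end{lemma}

\begin{proof}
Assume first that $q(t)\le5/2$, so that $t>1/5$. The maximum is zero, and $\Gamma(t)$ equals
$g_1(t)=5\varphi(t)+3.2\,t-1.14$. This function is concave on $(0,t_0]$ and convex on $[t_0,1)$. We have
$g_1(\frac13)<-0.07$ and $-0.34<g_1'(\frac13)<0$, so the tangent at $\frac13$ shows that $g_1<0$ on $[\frac15,t_0]$.
Since $g_1(\frac34)<-0.008$, we also have $g_1<0$ on $[t_0,\frac34]$.

Assume now that $q(t)>5/2$, so that $t<1/4$. The maximum is attained at $s=5/(2q(t))$. With $y=ct/(1-t)$ we have
$tq(t)=1-y$, and substitution gives
$$\Gamma(t)=\tfrac52\,\eta(t)+t\Big(0.7+\tfrac52\ln\tfrac52+\Lambda(t)\Big)-0.14,$$
where
\begin{align*}
\Lambda(t)&=-c-y-\tfrac52\ln(1-y)-5c\,\frac{\eta(1-t)}t\\
&=-6c+\tfrac32\,y+\tfrac52\sum_{j\ge2}\frac{y^j}j+5c\sum_{j\ge1}\frac{t^j}{j(j+1)} .
\end{align*}
As a power series in $t$, this begins with $-6c+4ct$ and has nonnegative higher coefficients. Since
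$\Lambda(\frac14)<-6.15<-5c+\frac{10}{16}$, we get $\Lambda(t)\le-6c+4ct+10t^2$ on $(0,\frac14]$. Therefore
$$\Gamma(t)\le g_2(t):=\tfrac52\,\eta(t)-5.137\,t+5.42\,t^2+10\,t^3-0.14 .$$
The second derivative of $g_2$ is increasing, and is negative at $\frac1{15}$. We have $g_2(\frac1{15})<-0.004$ and
$|g_2'(\frac1{15})|<0.011$, so $g_2<0$ on the part of $(0,\frac14]$ where it is concave. As $g_2(\frac14)<-0.06$,
it is also negative on the part where it is convex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:E}]
Suppose that $x$ is a maximizer. Then $\Delta(x)\ge0$, and $\Delta''(z)\le0$ for all $z\in T$. Note that $x(I)=2$ and
$|I|\le10$.

We first show that no inner edge has weight above $3/4$. For $z\in T$, put $\ell_e=z_e/x_e$ on $E\setminus I$ and
$\ell_e=0$ on $I$. A perfect matching has exactly one edge at the root, so both $\langle\ell,z\rangle$ and
$\langle\ell,\Sigma\ell\rangle$ equal $\sum_{e\in E\setminus I}z_e^2/x_e$. By the Cauchy--Schwarz inequality,
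$\langle z,\Sigma^{-1}z\rangle$ is at least this sum. Hence~\eqref{eq:second} gives
\begin{equation}\label{eq:concave}
\sum_{e\in I}q(x_e)z_e^2\ge0\quad\text{for all }z\in T.
\end{equation}
Suppose that $x_e>3/4$ for some $e\in I$. If the root has degree five, let $A=I$. Otherwise let $w$ be its unique
non-neighbor, and let $A$ be whichever of $I\cap\delta(w)$ and $I\setminus\delta(w)$ contains $e$. In both cases
$x(A)\ge1$, so $a=x(A)-x_e\ge1-x_e>0$. Put $z_e=1$, $z_g=-x_g/a$ for the other edges $g\in A$, and $z=0$ on
$I\setminus A$. These values sum to zero in total, and also at $w$ when $w$ exists. So they extend, through the edges at
the root, to a vector of $T$. Since $q(t)\le1/t$,
$$\sum_{g\in I}q(x_g)z_g^2\le q(x_e)+\frac1a\le\frac1{x_e}-\frac{c-1}{1-x_e}<\frac43-4(c-1)<0,$$
contrary to~\eqref{eq:concave}.

Now let $\xi$ be the conditional expectation of $X$ given the edge used at the root, and take $z=X-\xi$. This vector lies
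in $T$ and vanishes on the edges at the root, and $\EE z_e^2=\EE\,\xi_e(1-\xi_e)$. Its covariance is
$\Sigma-\Sigma_\xi$, where $\Sigma_\xi$ is the covariance of $\xi$. If the root has degree $d$, then $\xi$ takes at most
$d$ values, so $\Sigma_\xi$ has rank at most $d-1$. The eigenvalues of $\Sigma^{-1}\Sigma_\xi$ lie in $[0,1]$. Therefore
$$\EE\langle z,\Sigma^{-1}z\rangle\ge\dim T-(d-1)\ge|I|-5,$$
and~\eqref{eq:second} gives
\begin{equation}\label{eq:cond}
\sum_{e\in I}q(x_e)\,\EE\,\xi_e(1-\xi_e)\ge|I|-5 .
\end{equation}
Once the edge at the root is known, four vertices remain. Their three pairings are edge-disjoint and have two edges each,
so the conditional entropy of the matching is $\frac12\sum_{e\in I}\EE\,\eta(\xi_e)$. Thus
\begin{equation}\label{eq:value}
\sum_{e\in I}\Big(\varphi(x_e)-\tfrac12\,\EE\,\eta(\xi_e)\Big)=\Delta(x)\ge0 .
\end{equation}
Add~\eqref{eq:cond} to five times~\eqref{eq:value}, and use $x(I)=2$:
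$$\sum_{e\in I}\Big(\EE\big[q(x_e)\xi_e(1-\xi_e)+\tfrac52\,\xi_e\ln\xi_e\big]+5\varphi(x_e)+3.2\,x_e-1.14\Big)
\ge0.14\,(10-|I|)\ge0 .$$
Since $\EE\,\xi_e=x_e$, the summand for $e$ is at most $\Gamma(x_e)$. This is negative by Lemma~\ref{lm:calc}, a
contradiction.
\end{proof}

The proof of Theorem~\ref{th:main} is now complete. Corollary~\ref{cor:r} is the case where all $x_e$ equal $1/r$; this
vector lies in $P(G)$ by Theorem~\ref{th:edm}. There is also a weighted consequence. For edge weights $w\ge0$, let
$\haf(w)=\sum_M\prod_{e\in M}w_e$, where $M$ ranges over the perfect matchings.

\begin{corollary}\label{cor:haf}
If $G$ has $n$ vertices and $x\in P(G)$, then
$$\haf\big(x(1-x)^c\big)\ge\prod_e(1-x_e)^c\qquad\text{and}\qquad
\haf(x)\ge\mathrm{e}^{-c(n/2-1)}>0.258^{\,n/2}.$$
\end{corollary}

\begin{proof}
By Jensen's inequality, $\ln\haf(w)\ge H(x)+\sum_ex_e\ln w_e$. Apply Theorem~\ref{th:main} with $w_e=x_e(1-x_e)^c$ for
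the first bound, which is trivial if some $x_e=1$. For the second, take $w=x$ and use $B(x)\le n/2$.
\end{proof}

For bipartite graphs, the first inequality with exponent $1$ in place of $c$ is Schrijver's original one. The second
concerns Friedland's problem~\cite{Fri} of minimizing the hafnian over $P(K_n)$.

To see how far Corollaries~\ref{cor:r} and~\ref{cor:haf} can be from the truth, let $r$ be a multiple of three. Replace
each vertex on one side of $K_{r,r}$ with a triangle whose edges have multiplicity $r/3$, attaching $r/3$ of the old edges
to each corner. The result is $r$-edge-colorable, so it is an $r$-graph. It has $4r$ vertices and $r!\,(r/3)^r$ perfect
matchings. Disjoint copies show that the best base for $r$-graphs is at most $(1+o(1))\,r/\sqrt{3\mathrm e}$, and
$1/\sqrt{3\mathrm e}<0.351$.

We have not determined the exact growth rate of the minimum number of perfect matchings in $r$-graphs for any $r\ge3$, and
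our results do not improve the exponent in Theorem~\ref{th:lp}. We conjecture that $H(x)\ge F(x)-(\frac n2-1)\ln3$ for all
$x\in P(G)$. Klee vectors attain this bound too, and it would raise $\theta_r$ to $r/3$.

\begin{thebibliography}{99}
\bibitem{ACDD} A.~Abdi, G.~Cornu\'ejols, D.~Dadush and M.~Dalirrooyfard,
Lower bounds for cube-ideal set-systems, arXiv:2505.14497.
\bibitem{AOV} N.~Anari, S.~Oveis Gharan and C.~Vinzant, Log-concave polynomials, entropy, and a
deterministic approximation algorithm for counting bases of matroids, Proc. FOCS 2018, 35--46.
\bibitem{CS} M.~Chudnovsky and P.~Seymour, Perfect matchings in planar cubic graphs,
Combinatorica 32 (2012), 403--424.
\bibitem{Edm} J.~Edmonds, Maximum matching and a polyhedron with $0,1$-vertices,
J. Res. Nat. Bur. Standards 69B (1965), 125--130.
\bibitem{EKKKN} L.~Esperet, F.~Kardo\v{s}, A.~D.~King, D.~Kr\'al' and S.~Norine, Exponentially many
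perfect matchings in cubic graphs, Adv. Math. 227 (2011), 1646--1664.
\bibitem{EKK} L.~Esperet, F.~Kardo\v{s} and D.~Kr\'al', A superlinear bound on the number of perfect
matchings in cubic bridgeless graphs, arXiv:1002.4739.
\bibitem{Fri} S.~Friedland, Analogs of the van der Waerden and Tverberg conjectures for haffnians,
arXiv:1102.2542.
\bibitem{Gur} L.~Gurvits, Unleashing the power of Schrijver's permanental inequality with the help of
the Bethe approximation, arXiv:1106.2844.
\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, Matching Theory, North-Holland, 1986.
\bibitem{OAI} OpenAI, Entropy and face dimension of the perfect-matching polytope, preprint,
September 2026, \texttt{github.com/openai/math}.
\bibitem{Roc} R.~T.~Rockafellar, Convex Analysis, Princeton University Press, 1970.
\bibitem{Sch} A.~Schrijver, Counting 1-factors in regular bipartite graphs,
J. Combin. Theory Ser. B 72 (1998), 122--135.
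\bibitem{Book} A.~Schrijver, Combinatorial Optimization: Polyhedra and Efficiency, Springer, 2003.
\bibitem{Voo} M.~Voorhoeve, A lower bound for the permanents of certain $(0,1)$-matrices,
Indag. Math. 41 (1979), 83--86.
\bibitem{WJ} M.~J.~Wainwright and M.~I.~Jordan, Graphical models, exponential families, and variational
inference, Found. Trends Mach. Learn. 1 (2008), 1--305.
\end{thebibliography}

\end{document}
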